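\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\VP}{\mathsf{VP}}
\newcommand{\VNP}{\mathsf{VNP}}
\newcommand{\cvec}{\overline{\operatorname{coeff}}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Perm}{\operatorname{Perm}}

\title{Algebraic Natural Proofs from a Missing Support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chatterjee, Kumar, Ramya, Saptharishi and Tengse proved that the polynomials in $\VP$, and even in $\VNP$, satisfy efficiently computable equations if their coefficients are small integers or lie in a fixed finite field. We give elementary, self-contained proofs of this theorem and of its conditional counterpart.
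\begin{itemize}
\item A single linear dependency gives the equations, over every field and for both classes at once. Hitting sets, algebraic geometry, depth reduction, Chinese remaindering and Siegel's lemma are not needed. Each equation is a product of factors $Z_i-a$. For coefficients in $\{-1,0,1\}$ its size and degree are $N^{o(1)}$, where $N$ is the number of coefficients.
\item In characteristic zero, exponential hardness of the permanent rules out efficient equations for all of $\VNP$. We reprove this, along with its approximative version, without combinatorial designs.
\end{itemize}
The first proof uses the linear algebra argument for zero-patterns of R\'onyai, Babai and Ganapathy (2001). The second is independent of it, and proceeds by recursion on restrictions of the permanent.
\end{abstract}

\section{Introduction}

A circuit lower bound is often proved by finding an efficient test that every easy function fails. Razborov and Rudich \cite{RR97} showed that, under cryptographic assumptions, such a test for general Boolean circuits cannot accept a noticeable fraction of all functions. This paper concerns the corresponding tests for algebraic circuits.

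\subsection{Algebraically natural proofs}

A polynomial $f$ of degree at most $d$ in $n$ variables is given by its vector $\cvec(f)$ of $N=\binom{n+d}{n}$ coefficients. In the framework of Forbes, Shpilka and Volk \cite{FSV18} and of Grochow, Kumar, Saks and Saraf \cite{GKSS17}, a test is a polynomial in these coefficients.

\begin{definition}[Equations]
An \emph{equation} for a set $\mathcal C$ of such polynomials is a nonzero polynomial $P(Z_1,\dots,Z_N)$ with $P(\cvec(f))=0$ for all $f\in\mathcal C$. A family of equations is \emph{efficient} if it lies in $\VP$, that is, if its degree and circuit size are $\poly(N)$.
\end{definition}

The main theorem of Chatterjee, Kumar, Ramya, Saptharishi and Tengse \cite{CKRST} gives efficient equations for the members of $\VP$ with coefficients in $\{-1,0,1\}$. The circuits computing these members may use arbitrary complex constants. The equations are non-trivial: unlike $Z_1^3-Z_1$, they are nonzero at some point of $\{-1,0,1\}^N$.

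\subsection{Our results}

\subsubsection*{Equations for polynomials with bounded coefficients}

Call $f(\mathbf x)$ \emph{$s$-definable} if it is an exponential sum $\sum_{\mathbf u\in\{0,1\}^\ell}C(\mathbf x,\mathbf u)$, where $\ell\le s$ and $C$ is a circuit of size at most $s$. The case $\ell=0$ covers ordinary circuits. We prove the theorem of \cite{CKRST} in the following stronger form.

\begin{theorem}[Main theorem]\label{thm:main}
Let $\F$ be any field, let $c>0$ be a constant, and let $n$ be large enough. Put
\[
d=\lfloor n^c\rfloor,\qquad N=\binom{n+d}{n},\qquad s=\lfloor n^{\log n}\rfloor,\qquad k=s^4 .
\]
For every finite set $\Delta$ with $\{0,1\}\subseteq\Delta\subseteq\F$, there is a polynomial $P_N(Z_1,\dots,Z_N)$ with the following properties.
\begin{itemize}
\item \textbf{Constructibility.} $P_N$ is a product of at most $k|\Delta|$ factors $Z_i-a$ with $a\in\Delta$.
\item \textbf{Usefulness.} $P_N(\cvec(f))=0$ for every $s$-definable $f\in\F[x_1,\dots,x_n]$ of degree at most $d$ with coefficients in $\Delta$.
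\item \textbf{Non-triviality.} $P_N(\cvec(h))\ne0$ for some $h$ of degree at most $d$ with coefficients in $\{0,1\}$. Moreover, $P_N$ is nonzero on at least a $|\Delta|^{-k}$ fraction of $\Delta^N$.
\end{itemize}
\end{theorem}

Since $N\ge2^{\min(n,d)}$, we have $k=N^{o(1)}$, so $\{P_N\}\in\VP$ whenever $|\Delta|\le\poly(N)$. Since $s$ eventually exceeds every polynomial in $n$, one family $\{P_N\}$ serves for all polynomial size bounds, in both $\VP$ and $\VNP$.

Taking $\F=\mathbb C$ and $\Delta=\{-1,0,1\}$ gives Theorems 1.6 and 1.8 of \cite{CKRST}, with circuits for $P_N$ that use only integer constants. Taking $\Delta=\{-N,\dots,N\}$ gives their extension to larger coefficients. Taking $\Delta=\F$ for a finite field $\F$ gives their Theorems 1.7 and 1.9. Other classes with universal polynomials are covered by Theorem~\ref{thm:general}.

\subsubsection*{Conditional hardness of equations for $\VNP$}

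We also give a short proof of the complementary result, which shows that some restriction on the coefficients is needed for $\VNP$ if the permanent is hard. It plays no part in the proof of Theorem~\ref{thm:main}.

\begin{theorem}[{\cite{KRST22}; \cite[Theorems 1.10 and 1.13]{CKRST}}]\label{thm:hard}
Let $\F$ have characteristic zero and let $\varepsilon>0$. If $\Perm_m$ requires circuits of size $2^{m^\varepsilon}$ for infinitely many $m$, then $\VNP$ has no efficient equations, already for $d=n$. If the hypothesis holds for approximative circuits, then $\VNP$ has no equations of size $\poly(N)$, whatever their degree.
\end{theorem}

\subsection{Discussion and relations to prior work}

Over $\mathbb C$, the proof in \cite{CKRST} has four stages. Depth reduction gives a universal circuit. The Heintz--Schnorr argument \cite{HS80}, based on dimension theory and B\'ezout's inequality, gives a hitting set of small integer points. Chinese remaindering turns evaluation at these points into a test of low degree. Finally, Siegel's pigeonhole argument shows that some polynomial passes the test. Finite fields are handled separately, through field extensions.

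We keep only the universal circuit, in a crude form that needs no depth reduction. Lemma~\ref{lem:support} and the formula \eqref{eq:P} replace the other stages. One feature is lost: the equation in \cite{CKRST} can be written down from any given hitting set, whereas ours is purely existential.

\paragraph{Relations to prior work.}
The ingredients of our main proof are known. The contribution is the observation that they suffice for the theorem.

Lemma~\ref{lem:support} is a weak form of the bound on zero-patterns due to Heintz \cite{H83}, and its proof is the argument of R\'onyai, Babai and Ganapathy \cite{RBG01}. Generic computations like that of Lemma~\ref{lem:universal} go back to Strassen \cite{S74}. Hrube\v s and Yehudayoff \cite{HY11} used such tools to show that hard polynomials with zero-one coefficients exist over every field, and theirs is the closest earlier argument. Chatterjee and Tengse \cite{CT23} use a dimension count to get multilinear equations on a short initial segment of the evaluation vectors of $\VP$. Their equations need no restriction on coefficients, but come with a space bound in place of a $\poly(N)$ size bound.

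The Boolean analogue of our test is Vadhan's variation on Chow's almost-natural proofs \cite[Section 5]{C11}. It requires a small part of the truth table to agree with a fixed hard function.

Our proof of Theorem~\ref{thm:hard} follows the hardness-to-randomness plan of Kabanets and Impagliazzo \cite{KI04}, as does \cite{KRST22}. It lifts a root one homogeneous part at a time, as in \cite{DSY09}, and uses B\"urgisser's idea of perturbing a multiple root \cite{B04}. The way our generator selects blocks of variables resembles the synthesizers of Naor and Reingold \cite{NR99}.

\paragraph{On largeness.}
For $\Delta=\{-1,0,1\}$, the bounds proved in \cite{CKRST} are $N^5$ on size and degree, and $2^{N-n^{O(\log n)}}$ on the number of non-roots in $\Delta^N$. Theorem~\ref{thm:main} gives $N^{o(1)}$ and $3^{N-n^{O(\log n)}}$. Neither count reaches the density $1/\poly(N)$ required by Razborov and Rudich.

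\subsection{Proof ideas}

Easy polynomials are described by few parameters. So if $k$ is sufficiently larger than the number of parameters, the $2^k$ subproducts of their first $k$ coefficients satisfy a common linear relation. A minimal term of this relation names a set $S\subseteq[k]$ that is never the support of those $k$ coefficients. The relation itself may be expensive to compute, but we only need $S$. When the coefficients come from a small set, a product of linear factors tests whether their support is $S$.

For Theorem~\ref{thm:hard}, we show that an equation for $\VNP$ lets us compute any restriction of the permanent from restrictions with slightly fewer free entries. We then recurse.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:support} and~\ref{sec:equations} contain the whole proof of the main theorem. Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}, and Section~\ref{sec:open} lists two questions.

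\section{Notation and preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$, and $\log$ has base two. The \emph{support} of a vector is the set of positions of its nonzero entries. We list the monomials of degree at most $d$ in $\mathbf x=(x_1,\dots,x_n)$ as $\mu_1,\dots,\mu_N$, in any fixed order. The $i$-th entry of $\cvec(f)$ is the coefficient of $\mu_i$.

A circuit has variables and field constants at its leaves, and $+$ and $\times$ gates of fan-in two. Its size is its number of nodes. Allowing unbounded fan-in, or counting wires, changes size only polynomially and does not affect $\VP$ or $\VNP$. A family is in $\VNP$ if it is $\poly(n)$-definable by circuits $C$ that compute polynomials of degree $\poly(n)$.

\begin{definition}[Universal polynomials]
A polynomial $U(\mathbf x,y_1,\dots,y_p)$ is \emph{universal} for $\mathcal C\subseteq\F[\mathbf x]$ if every $f\in\mathcal C$ equals $U(\mathbf x,\alpha)$ for some $\alpha\in\F^p$. We call $y_1,\dots,y_p$ its \emph{parameters}.
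\end{definition}

\section{Existence of a missing support}\label{sec:support}

\begin{lemma}[{Missing support, after \cite{RBG01}}]\label{lem:support}
Let $Q_1,\dots,Q_k\in\F[y_1,\dots,y_p]$ have degree at most $D$, and suppose that $2^k>(kD+1)^p$. Then some $S\subseteq[k]$ is not the support of $(Q_1(\alpha),\dots,Q_k(\alpha))$ for any $\alpha\in\F^p$.
\end{lemma}

\begin{proof}
The $2^k$ products $\prod_{i\in T}Q_i$, for $T\subseteq[k]$, have degree at most $kD$. They therefore lie in a space of dimension at most $(kD+1)^p$, and satisfy a non-trivial relation
\[
\sum_{T\subseteq[k]}c_T\prod_{i\in T}Q_i=0,\qquad c_T\in\F .
\]
Let $S$ be minimal under inclusion with $c_S\ne0$. Suppose the support at some $\alpha$ is $S$, and evaluate the relation there. A term with $T\not\subseteq S$ has a zero factor, and a term with $T\subsetneq S$ has $c_T=0$. This leaves only $c_S\prod_{i\in S}Q_i(\alpha)\neq0$, a contradiction.
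\end{proof}

The value of $k$ needed here depends only logarithmically on $D$. We can therefore afford a universal polynomial of exponential degree, which is easy to construct.

\begin{lemma}[Generic computation]\label{lem:universal}
For $1\le n\le s$, the $s$-definable polynomials in $n$ variables have a universal polynomial $U$ with at most $32s^2$ parameters and $\deg_{\mathbf y}U\le2^{5s}$.
\end{lemma}

\begin{proof}
Let $g_0=1$, and let $g_1,\dots,g_{n+s}$ be the variables $x_1,\dots,x_n,u_1,\dots,u_s$. Using fresh parameters $y_{ij},y'_{ij}$, define
\[
g_j=\Bigl(\sum_{i<j}y_{ij}\,g_i\Bigr)\Bigl(\sum_{i<j}y'_{ij}\,g_i\Bigr)\quad\text{for }n+s<j\le4s,
\qquad\quad U=\sum_{\mathbf u\in\{0,1\}^s}g_{4s}.
\]
There are between $2s$ and $4s$ steps, each with at most $8s$ parameters. By induction, $g_j$ has degree at most $2^{j+1}-2$ in the parameters. This proves both bounds.

Let $f=\sum_{\mathbf u\in\{0,1\}^\ell}C(\mathbf x,\mathbf u)$ be $s$-definable. By choosing its parameters, we can make a step produce any constant, a copy of an earlier value, or the sum or product of two earlier values. Use at most $s$ steps to evaluate $C$, at most $s$ more to multiply by $u_{\ell+1},\dots,u_s$, and the remaining steps to copy the result. Then $g_{4s}=C\cdot u_{\ell+1}\cdots u_s$, and its sum over $\{0,1\}^s$ is $f$.
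\end{proof}

\section{Equations in the bounded coefficients setting}\label{sec:equations}

Let $\Delta$ be a finite set with $\{0,1\}\subseteq\Delta\subseteq\F$. For $k\le N$ and $S\subseteq[k]$, define
\begin{equation}\label{eq:P}
P_S(Z_1,\dots,Z_N)=\prod_{i\in S}Z_i\;\cdot\prod_{i\in[k]\setminus S}\ \prod_{a\in\Delta\setminus\{0\}}(Z_i-a).
\end{equation}
The innermost product is $Z_i^2-1$ for $\Delta=\{-1,0,1\}\subset\mathbb C$, and $Z_i^{q-1}-1$ for $\Delta=\F_q$.

\begin{theorem}[Equations from universal polynomials]\label{thm:general}
Let $\mathcal C$ be a set of $n$-variate polynomials of degree at most $d$. Suppose it has a universal polynomial $U$ with $p$ parameters and $\deg_{\mathbf y}U\le D$, and let $k\le N$ satisfy $2^k>(kD+1)^p$. Then there is an $S\subseteq[k]$ such that:
\begin{itemize}
\item $P_S(\cvec(f))=0$ for every $f\in\mathcal C$ with coefficients in $\Delta$;
\item $P_S(\cvec(h))\neq0$ for $h=\sum_{i\in S}\mu_i$, and $P_S$ is nonzero at $|\Delta|^{N-k}$ or more points of $\Delta^N$.
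\end{itemize}
\end{theorem}

\begin{proof}
Let $Q_i(\mathbf y)$ be the coefficient of $\mu_i$ in $U$, and let $S$ be the set that Lemma~\ref{lem:support} gives for $Q_1,\dots,Q_k$. By \eqref{eq:P}, for every $\mathbf w\in\Delta^N$,
\[
P_S(\mathbf w)\ne0\quad\Longleftrightarrow\quad(w_1,\dots,w_k)\text{ has support }S .
\]

\noindent\textbf{Usefulness.} The first $k$ coefficients of any $f\in\mathcal C$ are $Q_1(\alpha),\dots,Q_k(\alpha)$ for some $\alpha$, so their support is not $S$.

\smallskip
\noindent\textbf{Non-triviality.} The first $k$ coefficients of $h$ have support $S$. This remains true however the other $N-k$ coefficients are chosen from $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal C$ be the set of $s$-definable $n$-variate polynomials of degree at most $d$. By Lemma~\ref{lem:universal} we may take $p\le32s^2$ and $D=2^{5s}$. For $k=s^4$ and large $n$,
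\[
(kD+1)^p\le(2^{6s})^{32s^2}=2^{192s^3}<2^k
\qquad\text{and}\qquad
k\le n^{4\log n}\le2^{\min(n,d)}\le N .
\]
So Theorem~\ref{thm:general} applies, and we take $P_N$ to be its polynomial $P_S$. Constructibility can be read off from \eqref{eq:P}.
\end{proof}

\section{$\VNP$-succinct hitting sets without designs}\label{sec:hard}

In this section $\F$ has characteristic zero. We write $O(\eta^j)$ for a polynomial multiple of $\eta^j$, where $\eta$ is a new indeterminate. The \emph{approximative size} of $f$ is the least size of a circuit with constants in $\F(\eta)$ that computes $f+O(\eta)$.

\subsection{Recovering one coordinate from the others}

\begin{lemma}\label{lem:recover}
Let $G=(G_1,\dots,G_N)$ be polynomials in $\mathbf z$, with $N\ge2$. Suppose that $P(G)=0$ for a nonzero $P$ of size $\tau$ and degree $D$. Then there are an index $e$ and a point $\mathbf a$ with the following property. If $H$ is obtained from $G$ by fixing all but $r\ge1$ variables to their values in $\mathbf a$, and $\deg H_e\le r$, then
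\[
\size(H_e)\le(rN\tau D)^{O(1)}\cdot\max_{i\ne e}\size(H_i).
\]
The same holds for the approximative sizes of the $H_i$, with $D$ omitted.
\end{lemma}

\begin{proof}
Choose $\mathbf v\in\F^N$ with $P(G(\mathbf 0)+\mathbf v)\ne0$. Then $P(G+\eta\mathbf v)$ is nonzero and divisible by $\eta$. Let $\eta^j$ be the largest power dividing it. In characteristic zero, its $\eta$-derivative $\sum_i v_i\,(\partial_iP)(G+\eta\mathbf v)$ is not divisible by $\eta^j$. Hence there are $e$ and $\mathbf a$ such that
\[
(\partial_eP)(G(\mathbf a)+\eta\mathbf v)=\delta\eta^\ell+O(\eta^{\ell+1})\qquad\text{with }\delta\ne0\text{ and }\ell<j .
\]

Translate the $r$ remaining variables so that $H(\mathbf 0)=G(\mathbf a)$. This changes sizes by $O(r)$. Let $[\,\cdot\,]_t$ denote the homogeneous part of degree $t$ in these variables, and put $h_t=[H_e]_t$. For $1\le t\le r$, let $H^{(t)}$ be $H$ with $H_e$ replaced by $h_0+\dots+h_{t-1}$. With $w=h_t+\dots+h_r$, Taylor expansion gives
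\[
P(H^{(t)}+\eta\mathbf v)\equiv P(H+\eta\mathbf v)-w\cdot(\partial_eP)(H+\eta\mathbf v)\pmod{w^2}.
\]
The first term on the right is $O(\eta^j)$, and every monomial of $w^2$ has degree greater than $t$. Therefore
\begin{equation}\label{eq:lift}
\bigl[P(H^{(t)}+\eta\mathbf v)\bigr]_t=-\delta\eta^\ell h_t+O(\eta^{\ell+1}).
\end{equation}

We now compute $h_1,\dots,h_r$ in turn, starting from the constant $h_0$. We represent each intermediate value by its homogeneous parts of degree at most $r$, at a cost of $O(r^2)$ nodes per gate. First compute the $H_i$ with $i\ne e$ in this form. Once $h_0,\dots,h_{t-1}$ are available, the left side of \eqref{eq:lift} costs $O(r^2(\tau+N))$ further nodes for any one value of $\eta$. Its degree in $\eta$ is at most $D$, so $h_t$ is a linear combination of $D+1$ such values. Adding the costs of the $r$ rounds proves the first bound.

For the second bound, keep $\eta$ symbolic, and suppose that the homogeneous parts needed in round $t$ have been computed up to $O(\eta)$. Replace $\eta$ by $\eta^{\ell+1}$ in the constants of the circuit built so far. The errors become $O(\eta^{\ell+1})$. The left side of \eqref{eq:lift} is a polynomial over $\F[\eta]$ in those parts, so \eqref{eq:lift} remains true with the approximations in their place. Multiplying by $-\delta^{-1}\eta^{-\ell}$ gives $h_t+O(\eta)$, with no interpolation.
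\end{proof}

\subsection{The generator}

Let $2\le n\le m$ and $d=n$, so that $2^n\le N\le4^n$. A \emph{restriction} of $\Perm_m$ is obtained by setting some matrix entries to constants. Let $f$ be a restriction whose free entries are split into $n$ blocks. Take disjoint copies $\mathbf z_{j,0},\dots,\mathbf z_{j,n}$ of the $j$-th block, and for each monomial $\mathbf x^{\mathbf e}$ of degree at most $n$ put
\begin{equation}\label{eq:gen}
G_{\mathbf e}(\mathbf z)=f(\mathbf z_{1,e_1},\dots,\mathbf z_{n,e_n}).
\end{equation}

\begin{lemma}\label{lem:succinct}
There is an absolute constant $b$ such that, for every assignment of constants to $\mathbf z$, the polynomial $\sum_{\mathbf e}G_{\mathbf e}(\mathbf z)\,\mathbf x^{\mathbf e}$ is $m^b$-definable by a circuit of degree at most $m^b$.
\end{lemma}

\begin{proof}
Encode each $e_j$ by $\lceil\log(n+1)\rceil$ Boolean variables. These have at most $2n$ settings. So multilinear interpolation expresses $x_j^{e_j}$, and each entry of $\mathbf z_{j,e_j}$ (taken as zero if $e_j>n$), with size and degree $\poly(n)$. The sum $\sum_je_j$ is linear in the Boolean variables, and the indicator of $\sum_je_j\le n$ is a univariate polynomial of degree at most $2n^2$ in this sum. Finally, Ryser's inclusion--exclusion formula \cite{R63} reads
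\[
\Perm_m(X)=\sum_{\mathbf u\in\{0,1\}^m}\ \prod_{i=1}^m\Bigl((2u_i-1)\sum_{j=1}^mX_{ij}u_j\Bigr).
\]
Substitute the fixed and the interpolated entries into its summand, multiply by $\prod_jx_j^{e_j}$ and by the indicator, and sum over all the Boolean variables.
\end{proof}

\subsection{Putting it all together}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $P$, of size $\tau$ and degree $D$, be an equation for the $n$-variate polynomials of degree at most $n$ that are $m^b$-definable by circuits of degree at most $m^b$. For real $0\le r\le m^2$, let $\sigma(r)\geq 1$ be the largest circuit size of a restriction of $\Perm_m$ with at most $r$ free entries. We claim that
\begin{equation}\label{eq:rec}
\sigma(r)\le\Lambda\cdot\sigma\bigl((1-\tfrac1{2n})\,r\bigr),\qquad\text{where }\Lambda=(mN\tau D)^{O(1)} .
\end{equation}

Let $f$ be a restriction with $\rho\le r$ free entries. It is multilinear, so if $\rho<n$ its size is $O(n2^n)\le\Lambda$. Otherwise, split the free entries into $n$ blocks of size at least $\lfloor\rho/n\rfloor\ge\rho/(2n)$, and form $G$ as in \eqref{eq:gen}. By Lemma~\ref{lem:succinct}, $P(G)$ vanishes at every point, so $P(G)=0$. Take the index $\mathbf e$ and the point $\mathbf a$ from Lemma~\ref{lem:recover}, and fix all variables outside $\mathbf z_{1,e_1},\dots,\mathbf z_{n,e_n}$ according to $\mathbf a$. The coordinate $G_{\mathbf e}$ remains a copy of $f$. Every other coordinate has at least one whole block fixed, so it becomes a restriction with at most $(1-\frac1{2n})\rho$ free entries. Lemma~\ref{lem:recover} now gives \eqref{eq:rec}.

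Starting from $r=m^2$, we reach $r<1$, where $\sigma(r)=1$, after $O(n\log m)$ applications of \eqref{eq:rec}. Hence
\begin{equation}\label{eq:final}
\size(\Perm_m)\le(mN\tau D)^{O(n\log m)} .
\end{equation}
The same argument bounds the approximative size, with $D$ omitted.

We may assume $\varepsilon\le1$. For each large $m$ at which the permanent is hard, put $n=\lceil m^{\varepsilon/3}\rceil$. Then $m^b\le n^{3b/\varepsilon}$, which is a fixed polynomial in $n$. A family of equations for $\VNP$ therefore supplies such a $P$ for all large $n$. If $\tau$ and $D$ are $\poly(N)$, the right side of \eqref{eq:final} is $2^{O(n^2\log m)}=2^{o(m^\varepsilon)}$, a contradiction. In the approximative case, the contradiction needs only $\tau\le\poly(N)$.
\end{proof}

\section{Open questions}\label{sec:open}

\begin{description}
\item[Unrestricted coefficients.] The support $S$ is missed by every easy polynomial, whatever its coefficients. The set $\Delta$ is used only to test whether a coefficient is zero. Does $\VP$ have efficient equations with no such restriction, as asked in \cite{FSV18,GKSS17}? Under the hypothesis of Theorem~\ref{thm:hard}, a construction would have to use a property of circuits that exponential sums lack.

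\item[The cost of avoiding designs.] For fixed $m$ and $n$, the exponent $O(n\log m)$ in \eqref{eq:final} is worse than the constant exponent that designs give in \cite{KRST22}. This does not affect Theorem~\ref{thm:hard}. Can the generator \eqref{eq:gen} be analysed without this loss?
\end{description}

\end{document}
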